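# Explicit Potential Rate of Broadcast Channels and the Failure of Tensorization for Binary Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, for every two-user discrete memoryless broadcast channel, the largest amount by which it can raise Marton's weighted sum rate when it is used in parallel with another channel. The answer is a single-letter expression, and it equals an auxiliary receiver outer bound optimized over the receiver. It follows that Marton's rate does not tensorize even if one component has a binary input. The failure occurs for every binary-input channel on which Marton's scheme beats superposition coding, and it persists for capacity. In particular, the binary skew-symmetric channel, whose Marton sum rate is 0.3616 bits, adds more than 0.3657 bits to the sum capacity of a suitable balanced channel. The capacity of the skew-symmetric channel alone is not determined.

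**Index Terms.** Auxiliary receiver, broadcast channel, broadcast Z channel, Marton's inner bound, tensorization.

## I. Introduction

Broadcast channels were introduced by Cover [1]. Xie, Griot, Vila Casado and Wesel [2] gave an explicit capacity region for the broadcast Z channel, which is degraded. If one of its two Z channels is turned upside down, the degradation is lost. With crossover probability 1/2 the result is the binary skew-symmetric channel (BSSC) [3], whose sum capacity is a long-standing open problem [4]. The conjectured value is Marton's rate [5]. For binary inputs this rate is attained by randomized time division [6].

The usual way to prove such a conjecture is tensorization. One shows that a use of the channel adds at most its own Marton rate to any channel placed in parallel with it. Geng, Gohari, Nair and Yu [7] proved this for more capable and for semi-deterministic channels. They also found that unweighted sum rates can be superadditive when the components prefer different weights, so the weights must be fixed.

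Nair [8] proved a local form of tensorization whenever one component has a binary input. Huang, Liu and Liu [9] recently showed that tensorization fails for two ternary components, and hence that Marton's bound is not always tight. As they note, a global form of Nair's result would imply that Marton's bound is tight for binary inputs. On the converse side, the auxiliary receivers of Gohari and Nair [10] have settled further classes of channels [11], but not the BSSC.

This paper finds exactly how much a channel can add to a parallel channel's Marton rate. The quantity is modeled on the potential capacities of Winter and Yang [12]. The upper bound is the auxiliary receiver argument of [10]. The new part is a matching construction, which also disproves the global form of [8].

Section II fixes the notation. Section III states the formula and applies it to binary inputs. Section IV builds the parallel channel and its transmission strategy. Section V evaluates the BSSC, and Section VI concludes.

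## II. Definitions and Preliminaries

### A. Marton's rate and parallel channels

All alphabets are finite and logarithms are to base 2. A broadcast channel $T$ has input $X$ and outputs $Y_1,Y_2$. The index $l$ ranges over $\{1,2\}$. Fix weights $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=1$, and write $\bar\lambda_l=1-\lambda_l$. For $(W,V_1,V_2)\to X\to(Y_1,Y_2)$, let

$$
\begin{aligned}
L&=\sum_l\big[\lambda_lI(W;Y_l)+I(V_l;Y_l|W)\big]-I(V_1;V_2|W)\\
&=\sum_l\big[\lambda_lH(Y_l)+\bar\lambda_lH(Y_l|W)-H(Y_l|W,V_l)\big]-I(V_1;V_2|W).
\end{aligned}\tag{1}
$$

Marton's weighted sum rate $M(T)$ is the supremum of $L$. The channel $T\otimes T'$ consists of independent parallel uses of $T$ and $T'$. Since $M$ is superadditive, the limit

$$C(T)=\lim_{n\to\infty}\tfrac1nM(T^{\otimes n})\ \ge\ M(T)$$

exists. We call it the weighted sum capacity.

Two facts relate it to the ordinary sum capacity $C_{\rm sum}$. Fano's inequality, with $W$ constant, gives $C_{\rm sum}\le C$. Marton's theorem [5] gives, for every choice of auxiliaries,

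$$C_{\rm sum}\ge\min_lI(W;Y_l)+\sum_lI(V_l;Y_l|W)-I(V_1;V_2|W).\tag{2}$$

The *potential rate* and the *potential capacity* of $T$ are

$$M^+(T)=\sup_{T'}\big[M(T\otimes T')-M(T')\big],\qquad C^+(T)=\sup_{T'}\big[C(T\otimes T')-C(T')\big].$$

We call $T'$ a *helper*. Marton's rate for $T$ tensorizes with every channel exactly when $M^+(T)=M(T)$.

### B. Binary-input channels

**Theorem 1 ([6]).** *If $X$ is binary and $(V_1,V_2)\to X\to(Y_1,Y_2)$, then*
$$I(V_1;Y_1)+I(V_2;Y_2)-I(V_1;V_2)\le\max_l I(X;Y_l).$$

Let $f_l(q)=I(X;Y_l)$ when $\Pr(X=1)=q$, and let $\Delta=f_1-f_2$. Theorem 1 gives

$$M(T)=\max\Big\{\sum_l\lambda_lf_l(\mathbb E\,q)+\mathbb E\max\big[\lambda_2\Delta(q),\,-\lambda_1\Delta(q)\big]\Big\},\tag{3}$$

where $q=\Pr(X=1|W)$ is random. Two values of $q$ suffice, because the last term is a concave envelope on an interval. Superposition coding is the special case in which the same user takes $V_l=X$ for all values of $W$.

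We describe an observation $Z$ of a binary $X$ by its *posterior law*, the distribution of $\Pr(X=1|Z)$. Every finitely supported law on $[0,1]$ with mean $\Pr(X=1)$ arises in this way. A *split* moves mass from one point to other points and preserves the mean. If splits turn the law of $Z$ into that of $Z'$, then $Z$ is a degraded version of $Z'$ [13].

## III. The Potential Rate of a Two-User Broadcast Channel

### A. Explicit expression

A *test system* $\Sigma$ consists of an input distribution $p$ and, for each $l$, a channel $X\to U_l$ together with a function $W_l$ of $U_l$. For a channel $X\to J$, define

$$
\begin{aligned}
r(\Sigma)&=\sum_l\big[\lambda_lI(W_l;Y_l)+I(U_l;Y_l|W_l)\big],\\
b(\Sigma,J)&=\sum_l\big[\bar\lambda_lI(X;J|W_l)-I(X;J|U_l)\big],\\
\kappa(\Sigma)&=\sup_Jb(\Sigma,J).
\end{aligned}
$$

Here $U_l$, $Y_l$ and $J$ are conditionally independent given $X$. The difference $r-\kappa$ resembles (1), but each user has its own cloud center and $\kappa$ replaces the binning penalty.

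We call $\Sigma$ *nested* if there is a channel $X\to G$ such that $W_1$ and $W_2$ are degraded versions of $G$, and $G$ is a degraded version of both $U_1$ and $U_2$.

**Theorem 2.** *For every two-user broadcast channel $T$,*

$$M^+(T)=S(T):=\sup_\Sigma\big[r(\Sigma)-\kappa(\Sigma)\big]=\inf_J\sup_\Sigma\big[r(\Sigma)-b(\Sigma,J)\big].\tag{4}$$

*Furthermore,*

$$\sup_{\Sigma\ \mathrm{nested}}\big[r(\Sigma)-\kappa(\Sigma)\big]\le C^+(T)\le S(T).\tag{5}$$

Thus Marton's rate for $T$ tensorizes with every channel if and only if auxiliary receivers $J$ bring the last expression in (4) down to $M(T)$. The proof rests on two preliminary results. The first is the argument of [10] in weighted form.

**Lemma 1.** *For all $T$ and $T'$, $M(T\otimes T')\le M(T')+S(T)$.*

*Proof:* Take auxiliaries for $T\otimes T'$, with value $L$. Let $L'$ be their value for $T'$ alone, whose outputs are $Y_l'$. The variables $W_l=(W,Y_l')$ and $U_l=(W,V_l,Y_l')$ define a test system $\Sigma$ for the input $X$ of $T$. By (1),

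$$L-L'=\sum_l\big[\lambda_lH(Y_l|Y_l')+\bar\lambda_lH(Y_l|W_l)-H(Y_l|U_l)\big]\le r(\Sigma).$$

Generate $J$ from $X$, and let $L'_J$ be the value for $T'$ when $(W,J)$ replaces $W$. Use the identity

$$I(V_1;V_2|W,J)-I(V_1;V_2|W)=\sum_lH(J|W,V_l)-H(J|W)-H(J|W,V_1,V_2).$$

It gives

$$L'_J-L'=\sum_l\big[\bar\lambda_lH(J|W_l)-H(J|U_l)\big]+H(J|W,V_1,V_2)\ge b(\Sigma,J),$$

since $H(J|W,V_1,V_2)\ge H(J|X)$. Hence $L\le M(T')+r(\Sigma)-b(\Sigma,J)$ for every $J$. Q.E.D.

**Theorem 3.** *For every $T$, $\Sigma$ and $\epsilon>0$, there are a helper $T'$ and a number $K$ such that:*

*(a) $M(T\otimes T')\ge K+r(\Sigma)-\epsilon$;*

*(b) $M(T')\le K+\kappa(\Sigma)+\epsilon$;*

*(c) if $\Sigma$ is nested, then $C(T')\le K+\kappa(\Sigma)+\epsilon$.*

Section IV proves (a), and Appendix B proves (b) and (c).

*Proof of Theorem 2:* Lemma 1 and parts (a) and (b) give $M^+=S$. Applying Lemma 1 $n$ times gives $M((T\otimes T')^{\otimes n})\le M(T'^{\otimes n})+nS(T)$, so $C^+\le S$. Parts (a) and (c) give the lower bound in (5).

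It remains to show that the last expression in (4) is at most $S$, since the opposite inequality is immediate. As functions of the law of $X$, the quantities $I(X;J)=H(X)-H(X|J)$ are bounded and equicontinuous over all $J$. So for each $\delta>0$ they have a finite $\delta$-net $J_1,\dots,J_m$ in the supremum norm. Every vector

$$\big(r(\Sigma)-b(\Sigma,J_i)\big)_{i\le m}$$

then has a coordinate that is at most $S+3\delta$.

A convex combination of such vectors is dominated by another such vector. To see this, mix the test systems and append the mixing index to each $W_l$ and $U_l$. All terms average, except the concave terms $\lambda_lH(Y_l)$.

A separating hyperplane now gives a probability vector $(w_i)$ with $\sum_iw_i[r(\Sigma)-b(\Sigma,J_i)]\le S+3\delta$ for all $\Sigma$. Let $J$ use $J_i$ with probability $w_i$ and reveal $i$. Then let $\delta\to0$. Q.E.D.

If $Y_1$ is more capable than $Y_2$, the choice $J=Y_2$ bounds $r-b$ by $\sum_l\lambda_lI(W_1;Y_l)+I(X;Y_1|W_1)\le M(T)$. This recovers a result of [7]. In particular, no helper improves the broadcast Z channel of [2].

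### B. Binary-input channels

**Theorem 4.** *Let $T$ have a binary input, and suppose that superposition coding does not attain $M(T)$. Then there is a helper $T'$ with*

$$C(T\otimes T')\ \ge\ M(T\otimes T')\ >\ M(T)+C(T')\ \ge\ M(T)+M(T').$$

*Proof:* By hypothesis, a two-point maximizer of (3) puts masses $\theta,\bar\theta>0$ on points with $\Delta(q_1)>0>\Delta(q_2)$. After relabeling the inputs, $0<q_1<q_2<1$. Let $p=\theta q_1+\bar\theta q_2$. Then

$$M(T)=\sum_l\lambda_lf_l(p)+\lambda_2\theta\Delta(q_1)-\lambda_1\bar\theta\Delta(q_2).$$

Choose small $\tau,\gamma>0$ with $\tau(q_2-q_1)=\gamma(1-q_2)$. Define four posterior laws with mean $p$ by the table below. In each row the remaining mass lies on $\{0,1\}$.

| | mass at $q_1$ | mass at $q_2$ |
|---|---|---|
| $W_2$ | $\theta$ | $\bar\theta$ |
| $W_1$ | $\theta+\tau$ | $\bar\theta-\tau-\gamma$ |
| $U_1$ | $0$ | $\bar\theta-\lambda_2(\tau+\gamma)$ |
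| $U_2$ | $\theta+\lambda_2\tau$ | $0$ |

These laws are related by splits:

- Splitting mass $\tau+\gamma$ from $q_2$ to $\{q_1,1\}$ turns $W_2$ into $W_1$.
- Splitting surplus mass to $\{0,1\}$ turns $W_1$ into $U_2$.
- To turn $W_1$ into $U_1$, split enough mass from $q_1$ to $\{0,q_2\}$ to add $\lambda_1(\tau+\gamma)$ at $q_2$. This is possible when $\lambda_1(\tau+\gamma)\le\theta q_1/q_2$. Split the rest of the mass at $q_1$ to $\{0,1\}$.

Append to each $U_l$ its degraded version $W_l$, which does not change its posterior. The result is a nested test system, with $G=W_1$.

On the open interval $(0,1)$, the table shows that

$$\bar\lambda_1\,\mathrm{law}(W_1)+\bar\lambda_2\,\mathrm{law}(W_2)=\mathrm{law}(U_1)+\mathrm{law}(U_2).\tag{6}$$

For any $J$, the quantity $I(X;J|Z)$ is the integral, against the posterior law of $Z$, of a function that vanishes at 0 and 1. So (6) gives $b(\Sigma,J)=0$ for all $J$, and $\kappa=0$. Finally,

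$$
\begin{aligned}
r(\Sigma)&=\sum_l\big[\lambda_lf_l(p)+\bar\lambda_lI(X;Y_l|W_l)-I(X;Y_l|U_l)\big]\\
&=\sum_l\lambda_lf_l(p)+\lambda_2(\theta+\tau)\Delta(q_1)-\lambda_1\bar\theta\Delta(q_2)\\
&=M(T)+\lambda_2\tau\Delta(q_1).
\end{aligned}
$$

Theorem 3 with a small $\epsilon$ completes the proof. Q.E.D.

Tensorization is phrased in [9] for the dual functional of (1), with a linear term in the input distribution. Additivity of that functional implies additivity of $M$, by concave duality and subadditivity of entropy. So Theorem 4 disproves the dual statement for a binary component as well.

## IV. A Helper Channel and Its Transmission Strategy

The helper imitates a channel with a state known to the transmitter [14]. The state interferes with both receivers, and it is a random-looking function of both users' symbols, so the transmitter cannot control it cheaply. The parallel channel $T$ carries the state uncoded, which removes part of the interference.

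### A. The helper

Fix $\Sigma$, and restrict the alphabet $\mathcal X$ to the support of $p$. For a distribution $q$ of $X$, let

$$\Psi(q)=H(X)+\sum_l\big[\bar\lambda_lH(W_l)-H(U_l)\big].$$

Write $\Psi(X|A)$ for the same expression with every entropy conditioned on $A$. When $X\sim p$, we have $\Psi(X|J)-\Psi(p)=b(\Sigma,J)$. Hence the upper concave envelope of $\Psi$ has the value $\Psi(p)+\kappa$ at $p$. Let $s(x)$ be a supergradient of the envelope at $p$.

Let $P_l$ be the law of $W_l$ under $p$, and put

$$\ell(x)=\sum_l\lambda_l\,\mathbb E\big[-\log P_l(W_l)\,\big|\,X=x\big].$$

Let $\mu$ be the distribution proportional to $2^{-s(x)-\ell(x)}$. For every $q$, the supergradient inequality reads

$$\Psi(q)+\mathbb E_q[\ell+\log\mu]\le\kappa+K_0,\qquad K_0=-\sum_lH(U_l|W_l)-D(p\|\mu),\tag{7}$$

where $K_0$ is evaluated under $p$.

Choose integers $k$ and $N$ and a prime $Q$. Let $\varphi:[N]^2\to\mathcal X$ be a labeling with frequencies $\mu$ as in Lemma 2 of Appendix A. Let $\iota_l$ embed the pairs $(j,U_l)$, $j\in[k]$, in $\mathbb F_Q$.

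The input of $T'$ is $(a_1,a_2,j,e_1,e_2)\in[N]^2\times[k]\times\mathbb F_Q^2$. Its *state* is $X=\varphi(a_1,a_2)$. For each $l$, the channel does the following.

1. It draws $U_l$ from the state through the test channel.
2. It forms a list $\mathbf W_l$ of length $k$, with $W_l$ in position $j$ and independent samples from $P_l$ elsewhere.
3. It draws $\rho_l$ uniformly from $\mathbb F_Q\setminus\{0\}$ and sets $E_l=\rho_le_l+\iota_l(j,U_l)$.
4. It outputs $Y_l'=(a_l,\mathbf W_l,\rho_l,E_l)$.

The transmitter does not know $\rho_l$, so it cannot cancel the interference in $E_l$. Put $K=2\log(NQ)+K_0$.

### B. The transmission strategy

Give each cell $(a_1,a_2)$ with label $x$ the probability $p(x)/|\varphi^{-1}(x)|$, so that the state has law $p$. Take $j,e_1,e_2$ uniform and independent of each other and of the cell. Use the state as the input of $T$, and set

$$W=j,\qquad V_l=(a_l,e_l).$$

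*Proof of Theorem 3(a):* Below, $o(1)$ tends to zero as $N\to\infty$, uniformly in $k$ and $Q$. By Lemma 2(i),

$$H(a_l)=\log N-o(1),\qquad I(a_l;X)=o(1),\qquad H(a_1,a_2)=2\log N-D(p\|\mu)+o(1).$$

Therefore

$$I(V_1;V_2|W)=D(p\|\mu)+o(1).\tag{8}$$

Because $e_l$ is uniform, $E_l$ is uniform and independent of $(j,a_l,U_l,\mathbf W_l,\rho_l,Y_l)$. Given $e_l$ and $\rho_l$, it reveals $U_l$. Thus

$$
\begin{aligned}
I(V_l;Y_l,Y_l'|W)&=\log Q+H(a_l,W_l,Y_l)-H(U_l,Y_l|a_l)\\
&=\log(NQ)-H(U_l|W_l)+I(U_l;Y_l|W_l)+o(1).
\end{aligned}\tag{9}
$$

The list is i.i.d. whatever the value of $j$, so

$$I(W;Y_l,Y_l')=H(Y_l|\mathbf W_l)-H(Y_l|W_l)+o(1).\tag{10}$$

Given the list, the law of $Y_l$ is the average of its conditional laws given the $k$ entries. By the law of large numbers, $H(Y_l|\mathbf W_l)\to H(Y_l)$ as $k\to\infty$. So (10) tends to $I(W_l;Y_l)$. Substituting (8)–(10) in (1) gives $L\ge K+r(\Sigma)-\epsilon$ for large $k$ and $N$. Q.E.D.

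## V. Results

For the BSSC, let $\lambda_1=\lambda_2=1/2$. With $h$ the binary entropy function,

$$f_1(q)=h(q/2)-q,\qquad f_2(q)=f_1(1-q).$$

Equation (3) gives the known value $M(T)=f_1(1/2)+\frac12\max_q\Delta(q)=0.36164\ldots$ [3], [6].

Take $X$ uniform, with the posterior laws of Table I.

**Table I. A nested test system for the BSSC.**

| posterior | $0$ | $1/5$ | $4/5$ | $1$ |
|---|---|---|---|---|
| $W_1$ | 0 | 5/9 | 5/18 | 1/6 |
| $W_2$ | 1/6 | 5/18 | 5/9 | 0 |
| $G$ | 1/6 | 1/3 | 1/3 | 1/6 |
| $U_1$ | 5/12 | 0 | 5/12 | 1/6 |
| $U_2$ | 1/6 | 5/12 | 0 | 5/12 |

Splitting mass $2/9$ from $1/5$ to $\{0,4/5\}$ turns $W_1$ into $G$. Splitting the remaining mass at $1/5$ in the same way turns $G$ into $U_1$. The mirror images of these splits handle $W_2$ and $U_2$, so the system is nested. Equation (6) holds, so $\kappa=0$. The rate is

$$r(\Sigma)=h(\tfrac14)-\tfrac12+\tfrac59\big[h(\tfrac1{10})-h(\tfrac25)+\tfrac35\big]=0.36574\ldots$$

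By symmetry, $I(W_1;Y_1)=I(W_2;Y_2)$. The two terms in the minimum in (2) therefore have the same limit, and the strategy of Section IV attains $K+r(\Sigma)-\epsilon$ as an ordinary sum rate. With $T$ switched off, the same strategy attains $K-\epsilon$. Theorem 3(c) now gives the following.

**Corollary 1.** *Let $T$ be the BSSC, with equal weights. For every $\epsilon>0$ there is a helper $T'$ with $C(T')-\epsilon\le C_{\rm sum}(T')\le C(T')$ and*

$$C_{\rm sum}(T\otimes T')>C(T')+0.3657.$$

The first condition says that the helper is balanced: equal weights are optimal for it to within $\epsilon$, as they are for the BSSC. So the gain is not the weight mismatch found in [7].

The corollary restricts possible converses. No bound $B(T)$ that satisfies $C(T\otimes T')\le B(T)+C(T')$ for all $T'$ can be below 0.3657 for the BSSC. Any subadditive upper bound on $C$ that equals Marton's rate on the BSSC must exceed the capacity of the helper by more than 0.004 bits.

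## VI. Conclusions

The largest contribution of a broadcast channel to Marton's rate in a product is given by the single-letter formula (4), and the auxiliary receiver argument attains it. For binary inputs, this contribution exceeds the channel's own Marton rate whenever superposition coding falls short of that rate. For each such channel, either Marton's rate is below capacity or the weighted sum capacity is strictly superadditive.

Two questions are left open. The bounds (5) on the potential capacity meet when nested systems suffice in (4), but we do not know whether they always do. We have also not decided whether Marton's rate is the sum capacity of the BSSC. A proof that it is would have to use the fact that the other channel uses are themselves skew-symmetric, or some other property that the helper lacks.

## Appendices

### Appendix A

This appendix proves three lemmas. The first is an entropy form of the fact that a random matrix is a good two-source extractor [15].

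**Lemma 2.** *Let $\mu$ be a positive distribution on $\mathcal X$, and let $0<\delta<1$. For all large $N$ there is a map $\varphi:[N]^2\to\mathcal X$ with the following properties, where $\eta_N\to0$.*

*(i) In every row and every column, the frequency of each label $x$ is within $\eta_N$ of $\mu(x)$.*

*(ii) For every $n$, every fixed $x^n$, and all random $a_1^n,a_2^n$ with $\varphi(a_{1i},a_{2i})=x_i$ for each $i$,*

$$I(a_1^n;a_2^n)\ge-\sum_i\log\mu(x_i)-\delta\sum_l\big[n\log N-H(a_l^n)\big]-n\eta_N.$$

*Proof:* Draw the labels independently from $\mu$. Hoeffding's inequality gives (i) with probability tending to one. It also shows that a given $s\times t$ rectangle has more than

$$\mu(x)st+\sqrt{2\ln N}\,\big(s\sqrt t+t\sqrt s\big)\tag{11}$$

cells labeled $x$ with probability at most $N^{-4(s+t)}$. There are at most $N^{s+t}$ such rectangles. So for large $N$, some $\varphi$ satisfies (i) and obeys (11) for all rectangles and labels.

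Let $n=1$, and put $g_l(a)=(N\Pr(a_l=a))^{1-\delta}$. Then $g_l\le N^{1-\delta}$ and $\sum_ag_l(a)\le N$. If $s_l(z)$ is the size of $\{g_l>z\}$, then

$$\int s_l\,dz\le N,\qquad \int\sqrt{s_l}\,dz\le N^{1-\delta/2},$$

the second by the Cauchy–Schwarz inequality. Integrating (11) over pairs of level sets gives

$$\sum_{\varphi(a,a')=x}g_1(a)g_2(a')\le N^2\big[\mu(x)+2\sqrt{2\ln N}\,N^{-\delta/2}\big].$$

By Jensen's inequality, with a suitable $\eta_N\to0$,

$$H(a_1,a_2)-(1-\delta)\sum_lH(a_l)\le2\delta\log N+\log\mu(x)+\eta_N.$$

For general $n$, apply this to letter $i$ given $(a_1^{i-1},a_2^{i-1})$ and sum over $i$. Since $H(a_l^n)\ge\sum_iH(a_{li}|a_1^{i-1},a_2^{i-1})$, part (ii) follows. Q.E.D.

The second lemma is a standard property of universal hashing [16].

**Lemma 3.** *Let $(e^n,Z^n,\Omega)$ be arbitrary, with $e_i\in\mathbb F_Q$ and with $Z_i$ in a subset of $\mathbb F_Q$ of size $m$. Let $\rho^n$ be independent of them and i.i.d. uniform on $\mathbb F_Q\setminus\{0\}$. If $E_i=\rho_ie_i+Z_i$, then*

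$$H(E^n|\Omega,\rho^n)\ge H(Z^n|\Omega)-n\log\big(1+m/(Q-1)\big).$$

*Proof:* Let $n=1$ and let $\Omega$ be constant. Two distinct pairs $(e,z)$ give the same $E$ with probability at most $1/(Q-1)$. Two applications of Jensen's inequality give

$$H(E|\rho)\ge-\mathbb E\log\Big(P_Z(Z)+\frac1{Q-1}\Big)\ge H(Z)-\log\Big(1+\frac m{Q-1}\Big).$$

In general, replace $Z_i$ by $E_i$ one index at a time. At step $i$, apply the one-letter bound given $\Omega$, $E^{i-1}$, $Z_{i+1}^n$ and the keys other than $\rho_i$. Q.E.D.

Let $\Psi_n$ denote $\Psi$ with $X,W_l,U_l$ replaced by $X^n,W_l^n,U_l^n$, where the test channels act without memory.

**Lemma 4.** *If $\Sigma$ is nested, then for every $(A,X^n)$,*

$$\Psi_n(X^n|A)\le\sum_i\Psi(X_i|A_i),\qquad A_i=(A,X^{i-1},G_{i+1}^n).$$

*Proof:* For a channel $X\to Z$, write $d(Z|A)=H(X|A)-H(Z|A)$. This equals $H(X|Z,A)-H(Z|X)$, so it cannot increase when the conditioning is refined. Also,

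$$\Psi(X|A)=\sum_l\big[d(U_l|A)-\bar\lambda_ld(W_l|A)\big].$$

Telescoping gives

$$H(X^n|A)-H(Z^n|A)=\sum_id(Z_i|A,X^{i-1},Z_{i+1}^n).$$

For $Z=U_l$, replacing $Z_{i+1}^n$ by its degraded version $G_{i+1}^n$ cannot decrease a term. For $Z=W_l$, the same replacement refines the conditioning and cannot increase a term. Combining the four bounds proves the lemma. Q.E.D.

### Appendix B

This appendix proves parts (b) and (c) of Theorem 3. Take arbitrary auxiliaries $(W,V_1,V_2)$ for $n$ uses of $T'$. To shorten the notation, $a_l,j,X,W_l,U_l,Y_l'$ now denote sequences of length $n$. The keys $\rho_l$ are independent of the input, so we may condition all output entropies in (1) on them.

Put

$$A=(W,j),\qquad B_l=(W,V_l,a_l,j),\qquad c_l=n(k-1)H(P_l).$$

Choose $\delta\le\min_l\lambda_l$. Let $\eta$ bound both $\eta_N$ and the logarithm in Lemma 3, for $m=k\max_l|\mathcal U_l|$.

*Step 1: the output entropies.* Bounding the entropy of the lists by their cross-entropy with the i.i.d. law $P_l$ gives

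$$H(Y_l')\le n\log(NQ)+c_l-\sum_i\mathbb E\log P_l(W_{li}).\tag{12}$$

Revealing $j$ gives

$$H(Y_l'|W)\le H(j|W)+H(a_l|A)+H(W_l|A)+c_l+n\log Q.\tag{13}$$

Apply Lemma 3 with $\Omega=(W,V_l,a_l,\mathbf W_l)$ and $Z=\iota_l(j,U_l)$. It gives

$$
\begin{aligned}
H(Y_l'|W,V_l)&\ge H(a_l,\mathbf W_l,j,U_l|W,V_l)-n\eta\\
&=H(a_l,j|W,V_l)+H(U_l|B_l)+c_l-n\eta.
\end{aligned}\tag{14}
$$

*Step 2: the binning penalty.* Since $j$ is part of both $B_1$ and $B_2$,

$$I(V_1;V_2|W)+\sum_lH(a_l,j|W,V_l)\ge I(B_1;B_2|W)=H(j|W)+I(B_1;B_2|A).\tag{15}$$

The state $X$ is a function of $(B_1,B_2)$, so

$$
\begin{aligned}
I(B_1;B_2|A)&=I(B_1;B_2|A,X)+H(X|A)-\sum_lH(X|B_l)\\
&\ge I(a_1;a_2|A,X)+H(X|A)-\sum_lH(X|B_l).
\end{aligned}\tag{16}
$$

*Step 3: the cost of controlling the state.* Apply Lemma 2(ii) for each value of $(A,X)$. Use $H(a_l|A,X)\ge H(a_l|A)-n\log|\mathcal X|$ and $\delta\le\bar\lambda_l$. The result is

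$$\sum_l\bar\lambda_lH(a_l|A)-I(a_1;a_2|A,X)\le n\log N+\sum_i\mathbb E\log\mu(X_i)+n\big(2\delta\log|\mathcal X|+\eta\big).\tag{17}$$

*Step 4: combining the bounds.* The variable $B_l$ refines $A$, so, as in the proof of Lemma 4,

$$H(X|B_l)-H(U_l|B_l)\le H(X|A)-H(U_l|A).\tag{18}$$

Substitute (12)–(18) in (1). The terms $c_l$ and $H(j|W)$ cancel, and we obtain

$$L\le2n\log(NQ)+\Psi_n(X|A)+\sum_i\mathbb E\big[\ell(X_i)+\log\mu(X_i)\big]+n\epsilon',$$

where $\epsilon'=3\eta+2\delta\log|\mathcal X|$.

For $n=1$, apply (7) for each value of $A$. This gives $M(T')\le K+\kappa+\epsilon'$.

For nested $\Sigma$ and any $n$, first apply Lemma 4, and then apply (7) for each value of $A_i$. This gives $M(T'^{\otimes n})\le n(K+\kappa+\epsilon')$.

Finally, fix $k$ as required in Section IV, choose $\delta$ small, and take $Q$ and $N$ large. Then $\epsilon'\le\epsilon$, and (a), (b) and (c) hold for the same helper. Q.E.D.
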